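\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{roadmap}{Outline of the proof}
\numberwithin{equation}{section}

\newcommand{\poset}[1]{\mathsf{Poset}(#1)}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}

\title[Poset modules and the Kahn--Saks inequality]{Characteristics of poset modules and the Kahn--Saks inequality for order polynomials}
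\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poset module, $P$-partition, Quasisymmetric power sum, Order polynomial, Order polytope, Entropy}
\subjclass[2020]{06A07, 05E05, 05A20, 52B20}

\begin{document}

\begin{abstract}
Let $P$ be a naturally labeled poset on $[n]$ and $K_P$ the quasisymmetric characteristic of its $0$-Hecke module.
The value of $K_P$ at $(1/m,\ldots,1/m)$ is $\Omega_P(m)/m^n$, where $\Omega_P$ is the order polynomial.
Kahn and Saks conjectured that $\Omega_P(m')/(m')^n \le \Omega_P(m)/m^n$ whenever $m' \ge m$.
For arbitrary posets, this inequality has been established when $m$ divides $m'$.
We prove it for every poset and all $m' \ge 4m$.
More generally, we show that $K_P(\bfx) \le K_P(\bfy)$ for any probability vectors with $4\max\bfx \le \min\bfy$.
The main step is to place $K_P(\bfy)$ between the volumes of two thickenings of the order polytope, with constants independent of $P$ and $n$.
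We also show that the corresponding comparisons for quasisymmetric power sums and for strict $P$-partitions hold only when $\bfx$ refines $\bfy$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To each partial order $P$ on $[n]:=\{1,\ldots,n\}$, Duchamp--Hivert--Thibon~\cite{DHT} attached a module $M_P$ of the $0$-Hecke algebra $H_n(0)$, with a basis indexed by the linear extensions of $P$.
Its quasisymmetric characteristic is Stanley's $P$-partition generating function $K_P$.
Choi--Kim--Oh~\cite{CKO} determined the restrictions and twists of these \emph{poset modules}.
They then combined the modules with a formula of Liu--Weselcouch~\cite{LW} to expand several bases of quasisymmetric functions into the quasisymmetric power sums $\Psi_\alpha$ of~\cite{BDHMN}.
When $P$ is naturally labeled, $K_P$ is a nonnegative combination of the $\Psi_\alpha$, by a theorem of Alexandersson--Sulzgruber~\cite{AS}.

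This paper concerns the values of $K_P$ for naturally labeled $P$.
If $\bfy=(y_1,\ldots,y_m)$ is a probability vector, then $K_P(\bfy)$ is the probability that $n$ independent samples from $\bfy$ form an order-preserving map $P\to[m]$.
For the uniform vector this probability is $\Omega_P(m)/m^n$, where $\Omega_P$ is the order polynomial.
Since ties are allowed in an order-preserving map, one expects a coarser distribution to give a larger value.
The \emph{Kahn--Saks monotonicity conjecture} is the assertion that
\begin{equation}\label{eq: KS}
\frac{\Omega_P(m')}{(m')^n}\le\frac{\Omega_P(m)}{m^n}
\end{equation}
for all positive integers $m'\ge m$.
It was recorded by Stanley~\cite[Exercise 3.163]{EC1}; see also \cite[Conjecture 4.12]{CPP} and \cite[Conjecture 4.7]{CP}.
(It is different from the conjecture of the same authors on balanced pairs.)

The inequality \eqref{eq: KS} is known in the following cases.
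It holds for $m$ larger than a bound depending on $P$ (\cite[Exercise 3.163(a)]{EC1}).
It holds when $\Omega_P$ has nonnegative coefficients, as Ferroni--Morales--Panova~\cite{FMP} showed is the case for cell posets of skew shapes.
For arbitrary posets, it holds when $m$ divides $m'$ (see Chan--Pak--Panova~\cite[Section 4]{CPP}).
It also holds in the limit $m'\to\infty$, where it reads
\begin{equation}\label{eq: CPP}
\Omega_P(m)\ge \frac{\dim M_P}{n!}\,m^n
\end{equation}
(\cite[Theorem 1.4]{CPP}).
We prove that \eqref{eq: KS} \emph{holds for every poset as soon as $m'\ge 4m$}.
This falls short of the full range of the conjecture: we make no new assertion for $m<m'<4m$.

In Section~\ref{Sec: power sums}, we determine how much can be obtained from the quasisymmetric power sum expansion term by term.
We show that $\Psi_\alpha(\bfx)\le\Psi_\alpha(\bfy)$ for all $\alpha$ if and only if $\bfx$ refines $\bfy$.
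The same condition characterizes the analogue of \eqref{eq: KS} for strict $P$-partitions (Proposition~\ref{Prop: refinement}).
For uniform vectors, refinement is divisibility.
Hence going beyond divisibility requires an argument that is specific to weak inequalities and uses more than $\Psi$-positivity.

In Section~\ref{Sec: volumes}, we give such an argument.
For $0\le\delta\le1$, let
\[
V_P(\delta):=\sum_{Q\subseteq P}\delta^{\,n-|Q|}(1-\delta)^{|Q|}\,\frac{\dim M_{\mathrm{st}(Q)}}{|Q|!},
\]
where $Q$ runs over the induced subposets of $P$ and $\mathrm{st}(Q)$ is the standardization of $Q$.
This is the volume of the order polytope of $P$ with all order relations relaxed by $\delta$.
Our main theorem (Theorem~\ref{Thm: main}) says that
\[
V_P\big(\tfrac14\min\bfy\big)\ \le\ K_P(\bfy)\ \le\ V_P(\max\bfy)
\]
for every probability vector $\bfy$.
The upper bound is elementary.
For the lower bound, we round a random point of the relaxed polytope to a $P$-partition without losing entropy.
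Two standard ideas enter.
One is to count by the chain rule for entropy, as in Radhakrishnan~\cite{Rad} and Kahn~\cite{Kahn}, and the other is to round with respect to a randomly shifted grid.
The difficulty is that no loss per element is affordable, since both bounds are equalities for antichains.

In Section~\ref{Sec: KS}, we deduce that $K_P(\bfx)\le K_P(\bfy)$ whenever $4\max\bfx\le\min\bfy$ (Theorem~\ref{Thm: comparison}).
This gives \eqref{eq: KS} for $m'\ge4m$, together with a strengthening of \eqref{eq: CPP} (Corollary~\ref{Cor: KS}).
We also show by examples that the constant $\frac14$ above cannot be raised beyond $\frac12$, and that the constant $4$ in Theorem~\ref{Thm: comparison} cannot be lowered to $\frac65$.

\section{Preliminaries}

Throughout, $n$ is a positive integer and $\log$ is the natural logarithm.
A \emph{probability vector} is a finite sequence of positive real numbers with sum $1$.
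The partial sums of a probability vector $\bfx$ cut $[0,1)$ into half-open intervals of lengths $x_1,x_2,\ldots$, which we call the \emph{cells} of $\bfx$.
We say that $\bfx$ \emph{refines} $\bfy$ if every partial sum of $\bfy$ is a partial sum of $\bfx$.

\subsection{Quasisymmetric functions}
A quasisymmetric function is evaluated at a finite sequence by setting the remaining variables to zero.
For a composition $\alpha=(\alpha_1,\ldots,\alpha_k)$, let $M_\alpha$ and $F_\alpha$ be the monomial and fundamental quasisymmetric functions, and put $\pi(\alpha):=\prod_{j=1}^k(\alpha_1+\cdots+\alpha_j)$.
Suppose that $\beta$ is obtained by cutting $\alpha$ into consecutive blocks $\alpha^{(1)},\alpha^{(2)},\ldots$ and adding up each block.
We then write $\beta\succeq\alpha$ and put $\pi(\alpha,\beta):=\prod_i\pi(\alpha^{(i)})$.
The (type 1) quasisymmetric power sum of \cite{BDHMN} is
\[
\Psi_\alpha:=z_\alpha\sum_{\beta\succeq\alpha}\frac{M_\beta}{\pi(\alpha,\beta)},
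\]
where $z_\alpha:=\prod_i i^{m_i}m_i!$ and $m_i$ is the multiplicity of $i$ in $\alpha$.
We write $\psi$ for the linear involution sending $F_\alpha$ to $F_{\alpha^{\rm c}}$, where $\alpha^{\rm c}$ is the complementary composition.

\subsection{Poset modules and order polynomials}
We follow the notation of \cite{CKO}.
Let $\poset{n}$ be the set of partial orders on $[n]$.
For $P\in\poset{n}$, the dimension of $M_P$ is the number of linear extensions of $P$, and $\ch([M_P])=K_P$ by \cite[Proposition 3.21]{DHT}.
For a subset $Q$ of $P$, let $\mathrm{st}(Q)$ be the induced subposet, relabeled increasingly by $1,\ldots,|Q|$.
The module of the empty poset has dimension $1$.

We call $P$ \emph{naturally labeled} if $u\prec_P v$ implies $u<v$.
Every finite poset admits such a labeling.
In this case,
\[
K_P(y_1,\ldots,y_m)=\sum_{f}\ \prod_{v\in[n]}y_{f(v)},
\]
where $f$ runs over the maps $[n]\to[m]$ with $f(u)\le f(v)$ whenever $u\prec_Pv$.
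The number of these maps is the order polynomial $\Omega_P(m)$.
The function $\psi(K_P)$ is given by the same sum over the strictly order-preserving maps.
It is the characteristic of the $\theta$-twist of $M_P$ (\cite[Section 3.2]{CKO}).

\subsection{Entropy}
We write $H$ for the entropy of a discrete random variable and $h$ for differential entropy.
We use the chain rules for $H$ and $h$, the fact that conditioning does not increase $H$, and the following standard facts (see \cite{CT}).
\begin{enumerate}[label={\rm (E\arabic*)}]
\item If $G$ takes values in a finite set $S$ and $\mathrm{wt}:S\to\mathbb{R}_{>0}$, then
$H(G)+\E\log\mathrm{wt}(G)\le\log\sum_{g\in S}\mathrm{wt}(g)$.
Equality holds when the law of $G$ is proportional to $\mathrm{wt}$.
\item If $X$ has a bounded density on a bounded interval $I$ and $b$ is a bounded measurable function, then
$h(X)-\E\, b(X)\le\log\int_Ie^{-b(t)}dt$.
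\item If such an interval $I$ is partitioned into finitely many intervals $I_j$ and $q_j:=\Pr(X\in I_j)$, then
$h(X)=\sum_jq_j\big(h(X\mid X\in I_j)-\log q_j\big)$, where terms with $q_j=0$ are omitted.
\end{enumerate}

\section{Comparing specializations I: Quasisymmetric power sums}\label{Sec: power sums}

For a probability vector $\bfx$ and $t\in[0,1)$, let $d_\bfx(t)$ be the distance from $t$ to the left endpoint of the cell of $\bfx$ containing $t$.

\begin{lemma}\label{Lem: integral}
For every composition $\alpha=(\alpha_1,\ldots,\alpha_k)$,
\[
\frac{\Psi_\alpha(\bfx)}{z_\alpha}=\int_{0<t_1<\cdots<t_k<1}\ \prod_{j=1}^kd_\bfx(t_j)^{\alpha_j-1}\,dt_1\cdots dt_k.
\]
\end{lemma}
\begin{proof}
Successive integration gives $\int_{0<t_1<\cdots<t_k<x}\prod_jt_j^{\alpha_j-1}dt=x^{|\alpha|}/\pi(\alpha)$.
Split the domain in the statement according to the cells containing $t_1,\ldots,t_k$, and apply this formula in each cell.
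The pieces that group the parts of $\alpha$ into $\beta$ contribute $M_\beta(\bfx)/\pi(\alpha,\beta)$ in total.
\end{proof}

\begin{proposition}\label{Prop: refinement}
For probability vectors $\bfx$ and $\bfy$, the following are equivalent.
\begin{enumerate}[label={\rm (\alph*)}]
\item $\bfx$ refines $\bfy$.
\item $\Psi_\alpha(\bfx)\le\Psi_\alpha(\bfy)$ for all compositions $\alpha$.
\item $\psi(K_P)(\bfx)\ge\psi(K_P)(\bfy)$ for all naturally labeled posets $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a).
Then $d_\bfx\le d_\bfy$, so (b) follows from Lemma~\ref{Lem: integral}.
For (c), assign independent uniform points of $[0,1)$ to the elements of $P$.
If the indices of their $\bfy$-cells form a strictly order-preserving map, then so do the indices of their $\bfx$-cells.

Now suppose that (a) fails, and let $s\in(0,1)$ be a partial sum of $\bfy$ but not of $\bfx$.
Choose $t_0>s$ so that $(s,t_0]$ contains no partial sum of either vector.
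Then $d_\bfx-d_\bfy$ is continuous and positive at $t_0$.
For $\alpha=(1^k,2,1^l)$, Lemma~\ref{Lem: integral} gives
\[
\frac{k!\,l!}{z_\alpha}\big(\Psi_\alpha(\bfx)-\Psi_\alpha(\bfy)\big)=\int_0^1\big(d_\bfx(t)-d_\bfy(t)\big)\,t^k(1-t)^l\,dt.
\]
As $k,l\to\infty$ with $k/(k+l)\to t_0$, the weight $t^k(1-t)^l$ concentrates at $t_0$.
So the integral is eventually positive, and (b) fails.

Next, let $P$ consist of $k$ minimal elements lying below each of $l$ maximal elements.
Then
\[
\psi(K_P)(\bfy)\ge s^k(1-s)^l
\quad\text{and}\quad
\psi(K_P)(\bfx)\le\sum_t t^k(1-t)^l,
\]
where $t$ runs over the partial sums of $\bfx$.
The function $t^s(1-t)^{1-s}$ attains its maximum only at $t=s$.
Hence (c) fails when $k+l$ is large and $k/(k+l)$ is close to $s$.
\end{proof}

\begin{remark}
Combined with the $\Psi$-positivity of $K_P$, the implication (a)$\Rightarrow$(b) recovers \eqref{eq: KS} when $m$ divides $m'$.
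When $m$ does not divide $m'$, both (b) and (c) fail for the uniform vectors, however large $m'/m$ is.
\end{remark}

\section{Comparing specializations II: Thickened order polytopes}\label{Sec: volumes}

In this section, $P\in\poset{n}$ is naturally labeled, and we write $\prec$ for $\prec_P$.

\subsection{The main theorem and the method}

\begin{definition}
For $0\le\delta\le1$, the \emph{thickened order polytope} of $P$ is
\[
\calO_P(\delta):=\{(t_1,\ldots,t_n)\in[0,1]^n\mid t_u\le t_v+\delta\text{ whenever }u\prec v\}.
\]
\end{definition}

The inequalities are imposed on all comparable pairs, and not only on covering pairs.
Thus $\calO_P(0)$ is the order polytope of \cite{Sta86}, and $\calO_P(1)$ is the unit cube.
The proof of (a) below is a variant of the transfer map of \cite{Sta86}.

\begin{lemma}\label{Lem: volume}
Let $V_P(\delta)$ be the polynomial defined in the introduction.
\begin{enumerate}[label={\rm (\alph*)}]
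\item $V_P(\delta)=\vol\,\calO_P(\delta)$. In particular, $V_P$ is weakly increasing on $[0,1]$.
\item The function $(1-V_P(\delta)^{1/n})/(1-\delta)$ is weakly decreasing on $[0,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $a_v:=\max(\{\delta\}\cup\{t_u\mid u\prec v\})$.
Then $\calO_P(\delta)$ is defined by $a_v-\delta\le t_v\le1$ for all $v$.
Given a point of $\calO_P(\delta)$, let $Q:=\{v\mid t_v>a_v\}$.
Induction on $v$ and transitivity show that
\[
a_v=\max(\{\delta\}\cup\{t_u\mid u\prec v,\ u\in Q\}).
\]
So the points with a given $Q$ are obtained by choosing a strictly order-preserving map $Q\to(\delta,1]$, and then choosing $t_v\in[a_v-\delta,a_v]$ freely for each $v\notin Q$.
The first choice has volume $(1-\delta)^{|Q|}\dim M_{\mathrm{st}(Q)}/|Q|!$, and the second has volume $\delta^{\,n-|Q|}$.

(b) Let $\delta\le\delta'<1$ and $\lambda:=(1-\delta')/(1-\delta)$.
Then $\delta'=\lambda\delta+(1-\lambda)$, so
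\[
\lambda\,\calO_P(\delta)+(1-\lambda)[0,1]^n\subseteq\calO_P(\delta').
\]
The Brunn--Minkowski inequality gives $V_P(\delta')^{1/n}\ge\lambda V_P(\delta)^{1/n}+1-\lambda$, which is the assertion.
\end{proof}

\begin{theorem}\label{Thm: main}
For every naturally labeled $P\in\poset{n}$ and every probability vector $\bfy$,
\[
V_P\big(\tfrac14\min\bfy\big)\ \le\ K_P(\bfy)\ \le\ V_P(\max\bfy).
\]
\end{theorem}

For the upper bound, note that $K_P(\bfy)$ is the volume of the set of points of $[0,1)^n$ whose cell indices form an order-preserving map.
This set is contained in $\calO_P(\max\bfy)$.

The rest of the section proves the lower bound.
It is trivial if $\bfy$ has one entry, so we assume that $\bfy$ has $m\ge2$ entries.
It is convenient to rescale $\bfy$.
\emph{For the rest of this section we assume that $\min\bfy=1$}, and we put
\[
s_j:=y_1+\cdots+y_j\quad(0\le j\le m),\qquad T:=s_m,\qquad c:=\tfrac14.
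\]
By homogeneity, the lower bound is equivalent to $\vol\,\calO\le K_P(\bfy)$, where
\[
\calO:=\{(t_1,\ldots,t_n)\in[0,T]^n\mid t_u\le t_v+c\text{ whenever }u\prec v\}.
\]

\begin{roadmap}
We reveal the coordinates of a uniform point of $\calO$ one at a time and replace each by an element of $[m]$.
\begin{enumerate}[label={\it Step \arabic*.},leftmargin=*]
\item We introduce a randomly shifted grid and a function $b$ supported near $T$.
\item We analyze two rules for replacing a coordinate. One resamples it and gains entropy near $T$. The other rounds it and may lose entropy. Both effects are measured by $b$.
\item We choose between the rules so that the result is order-preserving and each loss is paid for by a gain at a later element.
\end{enumerate}
\end{roadmap}

\subsection{Step 1}
Set
\[
\gamma:=\tfrac{9}{32}\qquad\text{and}\qquad w:=\gamma+c=\tfrac{17}{32}.
\]
Let $\sigma$ be uniformly distributed on $[-\gamma,c]$, and write $\E_\sigma$ for the expectation over $\sigma$.
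Define a weakly increasing map $r_\sigma:[0,T]\to[m]$ by
\[
r_\sigma(t):=1+|\{j\in[m-1]\mid s_j+\sigma\le t\}|.
\]
Call $t\in[0,T]$ \emph{high} if $t>T-\frac34$.
Since $s_{m-1}+c\le T-\frac34$, we have $r_\sigma(t)=m$ for every high $t$ and every $\sigma$.
Let
\[
b(t):=\begin{cases}-\log(T-t+c)&\text{if $t$ is high},\\ 0&\text{otherwise}.\end{cases}
\]
This function is nonnegative, bounded and weakly increasing, and
\begin{equation}\label{eq: deficit}
\int_{T-3/4}^{T}\big(1-e^{-b(t)}\big)\,dt=\tfrac12\big(\tfrac34\big)^2=\gamma.
\end{equation}

For $a\in[0,T]$, put $\ell(a):=\max(0,a-c)$.
The \emph{windows} $W_j:=[s_j-\gamma,s_j+c)$ for $j\in[m-1]$ are pairwise disjoint and lie in $(c,T-\frac34)$.
We will distinguish two positions of $a$.
\begin{enumerate}[label={\rm (P\arabic*)}]
\item If $a$ lies in no window, then $k:=r_\sigma(a)$ is independent of $\sigma$ and $\ell(a)\ge s_{k-1}$. If moreover $k<m$, then $a<s_k-\gamma$.
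\item If $a\in W_j$, then $\ell(a)=a-c$. Put $\rho:=a-s_j+\gamma\in[0,w)$ and $\tau:=\sigma+\gamma$, so that $\tau$ is uniform on $[0,w]$. Then $r_\sigma(a)=j+1$ if $\tau\le\rho$, and $r_\sigma(a)=j$ if $\tau>\rho$.
\end{enumerate}

The next lemma contains the main numerical estimates.
For $y\ge1$ and $Z\ge0$, let
\[
g_{y,Z}(L):=\min(Z,L)\log(L/y)\qquad(L>0).
\]

\begin{lemma}\label{Lem: numerical}
Let $y,y'\ge1$ and $Z\ge0$.
\begin{enumerate}[label={\rm (\alph*)}]
\item If $0\le L_0\le y-\gamma$, then $\int_{L_0}^{L_0+w}g_{y,Z}(L)\,dL\le0$.
\item If $0\le t\le w$, then $g_{y',Z}(c+t)\le g_{y,Z}(y-\gamma+t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The ratio $\min(Z,L)/L$ is weakly decreasing in $L$, while $L\log(L/y)$ is negative for $L<y$ and positive for $L>y$.
Hence
\[
g_{y,Z}(L)\le\frac{\min(Z,y)}{y}\,L\log(L/y).
\]
So it suffices to show that $J(L_0):=\int_{L_0}^{L_0+w}L\log(L/y)\,dL$ is nonpositive.
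The integrand is convex, so $J$ is convex, and we need only check the two endpoints.
We have $J(0)\le0$ because $w<y$.

For the other endpoint we use the inequality
\[
(1+u)\log(1+u)\le u+\tfrac35u^2\qquad(u\ge-\gamma).
\]
For $u\ge0$ it holds even with $\frac12$ in place of $\frac35$.
For $-\gamma\le u<0$, the left-hand side equals
\[
u+\sum_{i\ge2}\frac{|u|^i}{i(i-1)}\ \le\ u+u^2\Big(\frac12+\frac{|u|}{6(1-|u|)}\Big),
\]
and $|u|/(1-|u|)\le\frac9{23}<\frac12$.
Taking $u=t/y$ and using $y\ge1$, we obtain
\begin{align*}
J(y-\gamma)&=\int_{-\gamma}^{c}(y+t)\log(1+t/y)\,dt\\
&\le\frac{c^2-\gamma^2}{2}+\frac{c^3+\gamma^3}{5}=\frac{-1360+1241}{163840}<0.
\end{align*}

(b) Put $L:=c+t$ and $L':=y-\gamma+t$.
Since $L<1$, we have $g_{y',Z}(L)\le\min(Z,L)\log L\le0$.
If $t\ge\gamma$, then $g_{y,Z}(L')\ge0$ and we are done.

Suppose that $t<\gamma$.
Then $L\in[\frac14,\frac{17}{32}]$.
The concave function $L\log(1/L)$ exceeds $0.33$ at both ends of this interval.
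Therefore
\[
L\log(1/L)\ >\ \gamma\ \ge\ y-L'\ \ge\ L'\log(y/L')\ \ge\ 0.
\]
Moreover $L<L'$, so $\min(Z,L)/L\ge\min(Z,L')/L'$.
Multiplying these inequalities gives $\min(Z,L)\log(1/L)\ge\min(Z,L')\log(y/L')$, which implies the assertion.
\end{proof}

\subsection{Step 2}
For a probability distribution $q=(q_1,\ldots,q_m)$ on $[m]$, put
\[
\calH(q):=\sum_{j:\,q_j>0}q_j\log(y_j/q_j).
\]
In the next two lemmas, $a$ plays the role of the largest coordinate below the current element, and $X$ that of the current coordinate.
We begin with the resampling rule.

\begin{lemma}\label{Lem: resample}
Let $a\in[0,T]$, and let $X$ have a bounded density on $[\ell(a),T]$.
Let $q^\sigma$ be the distribution on $\{r_\sigma(a),\ldots,m\}$ with $q^\sigma_j$ proportional to $y_j$.
Then
\[
\E_\sigma\,\calH(q^\sigma)\ \ge\ h(X)+b(a).
\]
\end{lemma}
\begin{proof}
We have $\calH(q^\sigma)=\log(T-s_{r_\sigma(a)-1})$ and $h(X)\le\log(T-\ell(a))$.
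If $a$ is high, then
\[
\calH(q^\sigma)=\log y_m\ge0=\log(T-\ell(a))+b(a).
\]
Assume that $a$ is not high, so that $b(a)=0$.
In position (P1), the assertion follows from $\ell(a)\ge s_{k-1}$.

In position (P2), put $R:=T-s_j\ge1$.
Then $T-\ell(a)=R+w-\rho$.
By concavity, $\log(1+1/R)\ge(\log2)/R>w/R$.
Since $y_j\ge1$, it follows that
\begin{align*}
\E_\sigma\,\calH(q^\sigma)&=\log R+\frac{w-\rho}{w}\log\Big(1+\frac{y_j}{R}\Big)\\
&\ge\log R+\frac{w-\rho}{R}\ \ge\ \log(R+w-\rho).\qedhere
\end{align*}
\end{proof}

For the rounding rule, it is essential that the density be decreasing.

\begin{lemma}\label{Lem: round}
Suppose that $a\in[0,T]$ is not high and that $X$ has a bounded, weakly decreasing density on $[\ell(a),T]$.
For each $\sigma$, let $q^\sigma$ be the distribution of $r_\sigma(\max(a,X))$.
Then
\[
\E_\sigma\,\calH(q^\sigma)\ \ge\ h(X)-\E\,b(X).
\]
\end{lemma}
\begin{proof}
Write $\ell:=\ell(a)$, and let $\mu$ be the measure $e^{-b(t)}dt$.
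Fix $\sigma$ and put $k:=r_\sigma(a)$.
For $k\le j\le m$, let
\[
I_j:=\{t\in[\ell,T]\mid r_\sigma(\max(a,t))=j\}.
\]
These are the intervals into which the points $s_k+\sigma,\ldots,s_{m-1}+\sigma$ cut $[\ell,T]$.
Define a function $\varphi_\sigma$ on $[\ell,T]$ by
\[
\varphi_\sigma(t):=\log\big(\mu(I_j)/y_j\big)\qquad(t\in I_j).
\]
It is bounded uniformly in $\sigma$, since $c\le\mu(I_j)\le T$.
By (E3), and by (E2) applied to each $I_j$,
\[
h(X)-\E\,b(X)\ \le\ \sum_jq_j^\sigma\log\frac{\mu(I_j)}{q^\sigma_j}\ =\ \calH(q^\sigma)+\E\,\varphi_\sigma(X).
\]
So we must show that the average of $\E\,\varphi_\sigma(X)$ over $\sigma$ is nonpositive.
A weakly decreasing density on $[\ell,T]$ is a mixture of uniform densities on intervals $[\ell,\ell+Z]$.
Hence it suffices to prove that
\begin{equation}\label{eq: goal}
A(Z):=\E_\sigma\int_\ell^{\ell+Z}\varphi_\sigma(t)\,dt\ \le\ 0\qquad(0\le Z\le T-\ell).
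\end{equation}

All high points lie in $I_m$.
By \eqref{eq: deficit}, $\mu(I_j)$ is the length of $I_j$ if $j<m$, and $\mu(I_m)$ is the length of $I_m$ minus $\gamma$.
Suppose that $k<m$.
Then $\mu(I_j)=y_j$ for $k<j<m$, and
\begin{equation}\label{eq: last cell}
\mu(I_m)=y_m-(\sigma+\gamma)\le y_m.
\end{equation}
Thus $\varphi_\sigma\le0$ outside $I_k$, which gives
\begin{equation}\label{eq: first cell}
\int_\ell^{\ell+Z}\varphi_\sigma(t)\,dt\ \le\ g_{y_k,Z}(s_k+\sigma-\ell)\qquad\text{whenever }k=r_\sigma(a)<m.
\end{equation}
We now prove \eqref{eq: goal} in three cases.

\smallskip
{\it Case 1: $a$ lies in no window.}
We use (P1).
If $k=m$, then $\mu(I_m)\le T-\ell\le y_m$, so $\varphi_\sigma\le0$.
If $k<m$, then $s_k+\sigma-\ell$ is uniform on $[L_0,L_0+w]$, where $L_0:=s_k-\gamma-\ell$ satisfies $0<L_0\le y_k-\gamma$.
So \eqref{eq: goal} follows from \eqref{eq: first cell} and Lemma~\ref{Lem: numerical}(a).

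\smallskip
{\it Case 2: $a\in W_j$ with $j<m-1$.}
We use (P2) and put $y:=y_{j+1}$.
If $\tau>\rho$, then $k=j$ and $s_k+\sigma-\ell=c+\tau-\rho$.
If $\tau\le\rho$, then $k=j+1$ and $s_k+\sigma-\ell=y+c+\tau-\rho$.
By \eqref{eq: first cell},
\[
w\,A(Z)\le\int_0^{w-\rho}g_{y_j,Z}(c+t)\,dt+\int_{y+c-\rho}^{y+c}g_{y,Z}(L)\,dL.
\]
By Lemma~\ref{Lem: numerical}(b), the first integral is at most $\int_{y-\gamma}^{y+c-\rho}g_{y,Z}(L)\,dL$.
Hence $w\,A(Z)\le\int_{y-\gamma}^{y+c}g_{y,Z}(L)\,dL$, which is nonpositive by Lemma~\ref{Lem: numerical}(a).

\smallskip
{\it Case 3: $a\in W_{m-1}$.}
We use (P2) and fix $t\in[\ell,T]$.
If $\tau\le\rho$, then $k=m$ and $\mu(I_m)=T-\ell-\gamma=y_m+c-\rho$.
Therefore $\varphi_\sigma(t)\le(c-\rho)/y_m$.

If $\tau>\rho$, then $k=m-1$ and $\mu(I_{m-1})=c+\tau-\rho\le1-\rho$.
Also $\mu(I_m)=y_m-\tau\le y_m-\rho$ by \eqref{eq: last cell}.
Since $y_{m-1},y_m\ge1$, we get $\varphi_\sigma(t)\le-\rho/y_m$ whichever of the two intervals contains $t$.
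Averaging over $\tau$ yields
\[
\E_\sigma\,\varphi_\sigma(t)\le\frac{\rho(c-\rho)-(w-\rho)\rho}{w\,y_m}=-\frac{\rho\gamma}{w\,y_m}\le0,
\]
and \eqref{eq: goal} follows.
\end{proof}

\subsection{Step 3}
Let $X=(X_1,\ldots,X_n)$ be uniformly distributed on $\calO$ and independent of $\sigma$.
For $v\in[n]$, put
\[
X_{<v}:=(X_1,\ldots,X_{v-1})\qquad\text{and}\qquad a_v:=\max(\{0\}\cup\{X_u\mid u\prec v\}).
\]
Since $P$ is naturally labeled, $a_v$ is a function of $X_{<v}$.

\begin{lemma}\label{Lem: decreasing}
Given $X_{<v}$, the coordinate $X_v$ has a weakly decreasing density on $[\ell(a_v),T]$.
This density is bounded above and below by positive constants depending only on $n$ and $T$.
\end{lemma}
\begin{proof}
The inequalities relating $X_v$ to earlier coordinates say exactly that $X_v\in[\ell(a_v),T]$.
This interval has length between $c$ and $T$.
At a point $t$ of it, the density is proportional to the volume of the set of admissible $(t_{v+1},\ldots,t_n)$.
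The value $t$ enters the description of this set only through the inequalities $t_{v'}\ge t-c$ for $v'\succ v$.
So the set shrinks as $t$ increases.
Finally, the set contains $[T-c,T]^{n-v}$ and is contained in $[0,T]^{n-v}$.
\end{proof}

\begin{definition}
An element $v\in[n]$ is \emph{free} if for every $v'\succ v$ there exists $u<v$ such that $u\prec v'$ and $X_u$ is high.
Otherwise, $v$ is \emph{bound}.
\end{definition}

Whether $v$ is free is determined by $X_{<v}$.
Maximal elements are always free.
If $a_v$ is high, then $v$ is free by transitivity.

We now define a random map $G:[n]\to[m]$, $v\mapsto G_v$.
\begin{enumerate}[label=$\bullet$]
\item If $v$ is bound, let $G_v:=r_\sigma(\max(a_v,X_v))$.
\item If $v$ is free, draw $G_v$ from $\{r_\sigma(a_v),\ldots,m\}$ with probabilities proportional to the $y_j$, using a new independent source of randomness for each $v$.
\end{enumerate}

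\begin{lemma}\label{Lem: charging}
The following hold for every outcome.
\begin{enumerate}[label={\rm (\alph*)}]
\item The map $G$ is order-preserving.
\item $\displaystyle\sum_{v\text{ bound}}b(X_v)\le\sum_{v\text{ free}}b(a_v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $v\prec v'$.
Under either rule, $G_{v'}\ge r_\sigma(a_{v'})$.
If $v$ is bound, then $a_{v'}\ge\max(a_v,X_v)$ gives $G_{v'}\ge G_v$.
If $v$ is free, then $a_{v'}$ is high, so $G_{v'}=m$.

(b) Only bound elements $v$ with $X_v$ high contribute to the left-hand side.
For each such $v$, the definition provides $v'\succ v$ such that no $u<v$ with $u\prec v'$ has $X_u$ high.
Then
\[
v=\min\{u\in[n]\mid u\prec v'\text{ and $X_u$ is high}\},
\]
so the assignment $v\mapsto v'$ is injective.
Since $a_{v'}\ge X_v$ is high, $v'$ is free and $b(a_{v'})\ge b(X_v)$.
As $b\ge0$, the inequality follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{Thm: main}]
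Let $q^{(v)}$ be the conditional distribution of $G_v$ given $\sigma$ and $X_{<v}$.
Given $\sigma$ and $X_{<v}$, the values $G_1,\ldots,G_{v-1}$ depend only on the auxiliary randomness used before $v$.
So they are conditionally independent of $G_v$, and
\[
H(G_v\mid\sigma,G_1,\ldots,G_{v-1})\ \ge\ H(G_v\mid\sigma,X_{<v}).
\]
By Lemma~\ref{Lem: charging}(a), (E1) and the chain rule,
\begin{equation}\label{eq: entropy one}
\log K_P(\bfy)\ \ge\ H(G\mid\sigma)+\sum_{v=1}^n\E\log y_{G_v}\ \ge\ \sum_{v=1}^n\E\,\calH(q^{(v)}).
\end{equation}

Now condition on $X_{<v}$.
The shift $\sigma$ remains uniform and independent of $X_v$.
If $v$ is free, we apply Lemma~\ref{Lem: resample} with $a=a_v$.
If $v$ is bound, then $a_v$ is not high, and we apply Lemma~\ref{Lem: round} with $a=a_v$.
The hypotheses on the density hold by Lemma~\ref{Lem: decreasing}.
Averaging over $X_{<v}$, we obtain
\[
\E\,\calH(q^{(v)})\ \ge\ h(X_v\mid X_{<v})+\E\big[\mathbf{1}_{\{v\text{ free}\}}\,b(a_v)-\mathbf{1}_{\{v\text{ bound}\}}\,b(X_v)\big].
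\]
Sum these inequalities over $v$.
By Lemma~\ref{Lem: charging}(b), the expectations on the right have a nonnegative sum.
Together with \eqref{eq: entropy one} and the chain rule, this gives
\[
\log K_P(\bfy)\ \ge\ \sum_{v=1}^nh(X_v\mid X_{<v})\ =\ h(X)\ =\ \log\vol\,\calO.\qedhere
\]
\end{proof}

\section{The Kahn--Saks inequality}\label{Sec: KS}

We return to probability vectors.
Theorem~\ref{Thm: main} lets us compare two of them without any relation between their partial sums.

\begin{theorem}\label{Thm: comparison}
Let $P\in\poset{n}$ be naturally labeled, and let $\bfx$ and $\bfy$ be probability vectors with $4\max\bfx\le\min\bfy$.
Then $K_P(\bfx)\le K_P(\bfy)$.
More precisely,
\begin{equation}\label{eq: quantitative}
\frac{1-K_P(\bfy)^{1/n}}{1-\frac14\min\bfy}\ \le\ \frac{1-K_P(\bfx)^{1/n}}{1-\max\bfx}.
\end{equation}
In particular, $K_P(\bfx)<K_P(\bfy)$ if $4\max\bfx<\min\bfy$ and $P$ is not an antichain.
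\end{theorem}
\begin{proof}
By Theorem~\ref{Thm: main} and Lemma~\ref{Lem: volume}(a),
\[
K_P(\bfx)\le V_P(\max\bfx)\le V_P\big(\tfrac14\min\bfy\big)\le K_P(\bfy).
\]
Using Lemma~\ref{Lem: volume}(b) for the middle step gives \eqref{eq: quantitative}.
The vector $\bfx$ has more than one entry, so $K_P(\bfx)<1$ if $P$ is not an antichain.
The last assertion therefore follows from \eqref{eq: quantitative}.
\end{proof}

\begin{corollary}\label{Cor: KS}
Let $P$ be any poset with $n$ elements, labeled naturally, and let $m$ be a positive integer.
\begin{enumerate}[label={\rm (\alph*)},itemsep=3pt]
\item For every integer $m'\ge4m$,
\[
\frac{\Omega_P(m')}{(m')^n}\le\frac{\Omega_P(m)}{m^n}.
\]
The inequality is strict if $m'>4m$ and $P$ is not an antichain.
\item We have
\[
\frac{1}{4^n}\sum_{Q\subseteq P}(4m-1)^{|Q|}\,\frac{\dim M_{\mathrm{st}(Q)}}{|Q|!}
\le\Omega_P(m)\le
\sum_{Q\subseteq P}(m-1)^{|Q|}\,\frac{\dim M_{\mathrm{st}(Q)}}{|Q|!}.
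\]
\item We have
\[
\Omega_P(m)^{1/n}\ \ge\ \Big(m-\frac14\Big)\Big(\frac{\dim M_P}{n!}\Big)^{1/n}+\frac14.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Assertions (a) and (b) are Theorem~\ref{Thm: comparison} and Theorem~\ref{Thm: main} for uniform vectors.
For (c), compare $\delta=0$ with $\delta=1/(4m)$ in Lemma~\ref{Lem: volume}(b).
Then use $V_P(0)=\dim M_P/n!$ and $\Omega_P(m)\ge m^nV_P(1/(4m))$.
\end{proof}

Since $\dim M_P<n!$ unless $P$ is an antichain, (c) strictly improves \eqref{eq: CPP} for every other poset.
We do not claim that our constants are optimal.
The following examples limit how far they can be improved.

\begin{example}
Let $P$ be the chain with two elements and $\bfy$ the uniform vector with $m$ entries.
Then
\[
K_P(\bfy)=\frac12+\frac1{2m}\qquad\text{and}\qquad V_P(\delta)=\frac12+\delta-\frac{\delta^2}{2}.
\]
Letting $m\to\infty$ shows that $\frac14$ in Theorem~\ref{Thm: main} cannot be replaced by any constant larger than $\frac12$.
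\end{example}

\begin{example}
Let $P$ consist of $k$ minimal elements lying below each of $k$ maximal elements, and let
\[
\bfx=\big(\tfrac7{24},\tfrac{10}{24},\tfrac7{24}\big)\qquad\text{and}\qquad\bfy=\big(\tfrac12,\tfrac12\big).
\]
Then $\frac65\max\bfx=\min\bfy$.
An order-preserving map $P\to[2]$ sends all minimal elements to $1$ or all maximal elements to $2$, so $K_P(\bfy)\le2\cdot2^{-k}$.
On the other hand, every map sending the minimal elements into $\{1,2\}$ and the maximal elements into $\{2,3\}$ is order-preserving.
Thus
\[
K_P(\bfx)\ge\big(\tfrac{17}{24}\big)^{2k}=\big(\tfrac{289}{576}\big)^k.
\]
Since $\frac{289}{576}>\frac12$, we have $K_P(\bfx)>K_P(\bfy)$ for large $k$.
Hence the constant $4$ in Theorem~\ref{Thm: comparison} cannot be replaced by $\frac65$.
\end{example}

\end{document}
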